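\documentclass[11pt, reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\oS}{\overline{S}}
\newcommand{\og}{\overline{\gamma}}
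\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Diffeomorphic Calabi--Yau threefolds of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two simply connected projective Calabi--Yau threefolds of Picard number one which are diffeomorphic but not deformation equivalent. Both have $H^3 = 210$, $c_2 \cdot H = 132$, and $h^{1,2} = 21$. Counted with multiplicity, one contains $90$ lines and the other contains $91$. It follows that a simply connected $6$-manifold with $b_2 = 1$ can carry cohomologous Ricci-flat K\"ahler forms which are not symplectically deformation equivalent. Each threefold is a smoothing of two blown-up quadrics glued along a K3 surface of Picard number four.
\end{abstract}

\maketitle

\section{Introduction}
\label{section-intro}

Let $S$ be a complex K3 surface whose Picard group has a basis $h_0, p_0, p_1, h_1$ with intersection matrix
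\begin{equation}
\label{gram}
\begin{pmatrix}
6 & 16 & 17 & 8 \\
16 & 32 & 34 & 17 \\
17 & 34 & 32 & 16 \\
8 & 17 & 16 & 6
\end{pmatrix},
\end{equation}
and for which $\sigma = p_0 + p_1$ is ample. Put $p_2 = p_1$ and $h_2 = p_1 - h_1$, and for $i = 0,1,2$ put
\begin{equation}
\label{CD}
C_i = 4h_i - p_i, \qquad D_i = 3p_i - h_i - \sigma .
\end{equation}
Such surfaces exist, each $h_i$ embeds $S$ as an anticanonical divisor in a smooth quadric $Q_i \subset \bP^4$, and the classes~\eqref{CD} define elliptic pencils (Proposition~\ref{proposition-K3}). We use the same letters for general members of these pencils. Let $Y_i$ be obtained from $Q_i$ by blowing up $C_i$ and then the strict transform of $D_i$. Each $Y_i$ contains a copy of $S$, so we can form the normal crossing threefolds
\begin{equation}
\label{Z}
Z_1 = Y_0 \cup_S Y_1, \qquad Z_2 = Y_0 \cup_S Y_2 .
\end{equation}
Both can be smoothed to Calabi--Yau threefolds (Proposition~\ref{proposition-smoothing}), by which we mean smooth projective threefolds with trivial canonical bundle and $h^{0,1} = h^{0,2} = 0$. Let $X_1$ and $X_2$ be such smoothings.

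\begin{theorem}
\label{theorem-diffeomorphic}
The threefolds $X_1$ and $X_2$ are simply connected, have torsion free homology, and have Picard number $1$. If $H$ is the ample generator of $\Pic(X_j)$ and $e$ denotes the topological Euler number, then for $j = 1,2$ we have
\begin{equation*}
H^3 = 210, \qquad c_2(X_j) \cdot H = 132, \qquad e(X_j) = -40 .
\end{equation*}
There is an orientation preserving diffeomorphism $X_1 \to X_2$ which preserves $H$.
\end{theorem}

We call two compact K\"ahler manifolds \emph{deformation equivalent} if they are joined by a chain of smooth proper families with K\"ahler fibers over connected bases. For a Calabi--Yau threefold $X$ with $\Pic(X) = \bZ H$, let $N_1(X)$ be the genus $0$ Gromov--Witten invariant of $H$-degree~$1$, that is, the virtual number of lines on $X$. This number tells the two threefolds apart.

\begin{theorem}
\label{theorem-lines}
We have $N_1(X_1) = 90$ and $N_1(X_2) = 91$. In particular, $X_1$ and $X_2$ are not deformation equivalent.
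\end{theorem}

\subsection{The classification problem in Picard number one}
By a theorem of Wall~\cite{wall}, a simply connected Calabi--Yau threefold with torsion free homology and Picard number $1$ is determined as a smooth manifold by the triple $(H^3, c_2 \cdot H, e)$. This triple is the usual label for such a threefold. Known examples are tabulated by it~\cite{kapustka-table}, and it is used to match threefolds with differential operators of Calabi--Yau type~\cite{enckevort-straten}. One would like to know whether the label determines the family.

\begin{question}
\label{question}
Are diffeomorphic simply connected Calabi--Yau threefolds of Picard number $1$ deformation equivalent? Do they at least have the same Gromov--Witten invariants?
\end{question}

Theorems~\ref{theorem-diffeomorphic} and~\ref{theorem-lines} settle this.

\begin{corollary}
Both parts of Question~\ref{question} have a negative answer.
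\end{corollary}

Without the restriction on the Picard number, the answer has been known since the 1990s. Ruan~\cite{ruan} showed that two Calabi--Yau threefolds of Picard number $2$ studied by Gross~\cite{gross} are diffeomorphic but not deformation equivalent. For the related problem of whether a fixed manifold supports only finitely many families, see~\cite{wilson}. In Picard number $1$, Bertin~\cite{bertin} proposed examples of degrees $14$ and $15$ in $\bP^6$, to be compared with Tonoli's Pfaffian threefolds of the same degrees. However, G.~and M.~Kapustka~\cite{kapustka-P6} showed that Bertin's threefolds are degenerations of Tonoli's. To our knowledge, Question~\ref{question} had remained open.

\subsection{Symplectic structures}
Gromov--Witten invariants depend only on the deformation class of the symplectic form, so the two threefolds differ already as symplectic manifolds.

\begin{corollary}
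\label{corollary-symplectic}
There is a closed simply connected $6$-manifold $M$ with $b_2(M) = 1$ and symplectic forms $\omega_1, \omega_2$ on $M$ such that:
\begin{enumerate}
\item Each $\omega_j$ is a Ricci-flat K\"ahler form for some complex structure on $M$.
\item The forms $\omega_1$ and $\omega_2$ are cohomologous and have the same Chern classes.
\item There is no diffeomorphism $g$ of $M$ for which $g^*\omega_2$ can be joined to $\omega_1$ by a path of symplectic forms.
\end{enumerate}
\end{corollary}

\subsection{Geometry of the construction}
Smoothing a union of two threefolds along an anticanonical K3 surface is a method due to Kawamata and Namikawa~\cite{kawamata-namikawa}, and was studied further by Tyurin~\cite{tyurin}. N.-H.~Lee~\cite{lee} showed how to compute the invariants of such smoothings and used them to produce threefolds of Picard number $1$. Hashimoto and Sano~\cite{hashimoto-sano} obtained non-K\"ahler threefolds by twisting the gluing with an automorphism of the K3 surface; see~\cite{lee-updates} for a recent survey. The idea of prescribing the relative position of two Picard lattices inside the K3 lattice is also familiar from twisted connected sums~\cite{CHNP}.

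In our examples, the Picard groups of $Y_0$ and $Y_j$ restrict to the sublattices
\begin{equation*}
\langle h_0, p_0, p_j \rangle \quad \text{and} \quad \langle p_0, p_j, h_j \rangle
\end{equation*}
of $\Pic(S)$. Their intersection has rank $2$. It is large enough to polarize $Z_j$, and small enough to force $b_2(X_j) = 1$. The numbers in Theorem~\ref{theorem-diffeomorphic} are computed one component at a time, so they do not involve the product $h_0 \cdot h_j$. The number of lines does involve it, because every point of $D_0 \cap D_j$ gives rise to a line. We will show
\begin{equation*}
N_1(X_j) = 76 + D_0 \cdot D_j = 82 + h_0 \cdot h_j .
\end{equation*}
The lattice~\eqref{gram} is chosen so that the construction can be carried out for both of the values $h_0 \cdot h_1 = 8$ and $h_0 \cdot h_2 = 9$.

\subsection{Organization of the paper}
The properties of $S$ used above are established in \S\ref{section-K3}, and the smoothings are constructed in \S\ref{section-smoothing}. We compute their topological invariants in \S\ref{section-topology} and count their lines in \S\ref{section-lines}. The results stated above are deduced in \S\ref{section-proofs}. Appendix~\ref{appendix} contains the one lattice computation that we need, which is done by hand.

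\subsection{Notation}
The ground field is $\bC$. The index $i$ always ranges over $\{0,1,2\}$ and the index $j$ over $\{1,2\}$. A divisor class and its pullback under a blowup are denoted by the same symbol. A \emph{root} of a lattice is a vector of square $-2$. We write $\Delta$ for a disk centered at $0 \in \bC$, which we shrink whenever necessary.

\section{Geometry of the K3 surface}
\label{section-K3}

Let $\Lambda$ be the lattice with basis $h_0, p_0, p_1, h_1$ and Gram matrix~\eqref{gram}, and define $\sigma$, $p_2$, $h_2$, $C_i$, $D_i \in \Lambda$ as in \S\ref{section-intro}. The vectors $h_0, p_0, p_2, h_2$ form a second basis, whose Gram matrix is~\eqref{gram} with both entries $8$ replaced by $9$. For every $i$ we have
\begin{equation*}
h_i^2 = 6, \quad h_i \cdot p_i = 16, \quad p_i^2 = 32, \quad
\sigma \cdot h_i = 33, \quad \sigma \cdot p_i = 66, \quad \sigma^2 = 132,
\end{equation*}
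and therefore
\begin{equation}
\label{numbers}
C_i^2 = D_i^2 = 0, \qquad C_i \cdot D_i = 22, \qquad h_i \cdot C_i = 8, \qquad p_i \cdot D_i = 14 .
\end{equation}
We also have
\begin{equation}
\label{D0Dj}
D_0 \cdot D_j = 6 + h_0 \cdot h_j = 13 + j .
\end{equation}
For $v \in \Lambda$, the number $a(v) = (\sigma \cdot v)/33$ is an integer. Note that $a(C_i) = 2$ and $a(D_i) = 1$. The next lemma is proved in Appendix~\ref{appendix}.

\begin{lemma}
\label{lemma-lattice}
The lattice $\Lambda$ is even of signature $(1,3)$, and has the following properties.
\begin{enumerate}
\item \label{roots-0} There is no root $R$ with $a(R) = 0$.
\item \label{roots-1} There are exactly four roots $R$ with $a(R) = 1$. For each $i$, the four numbers $C_i \cdot R$ are $1, 14, 22, 29$ in some order.
\end{enumerate}
\end{lemma}

\begin{proposition}
\label{proposition-K3}
There is a K3 surface $S$ with an isometry $\Pic(S) \cong \Lambda$ under which $\sigma$ is ample. On any such surface:
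\begin{enumerate}
\item \label{K3-pencils} The linear systems $|C_i|$ and $|D_i|$ are base point free pencils whose general members are smooth elliptic curves.
\item \label{K3-ample} The classes $h_i$ and $p_i$ are ample, and $h_i \cdot \gamma \geq 4$ for every irreducible curve $\gamma \subset S$.
\item \label{K3-quadric} The class $h_i$ embeds $S$ in $\bP^4$ as the intersection of a smooth quadric $Q_i$ with a cubic.
\end{enumerate}
\end{proposition}

\begin{proof}
Every even lattice of signature $(1, \rho - 1)$ with $\rho \leq 10$ is the Picard lattice of a projective K3 surface \cite[Corollary 2.9]{morrison}. Since $\sigma^2 > 0$ and no root is orthogonal to $\sigma$, we can change the isometry by a sign and an element of the Weyl group so that $\sigma$ becomes ample \cite[Chapter 8]{huybrechts}. Then $a(\gamma) \geq 1$ for every curve $\gamma \subset S$.

\eqref{K3-pencils} By Riemann--Roch, $C_i$ and $D_i$ are effective. As $a(D_i) = 1$, every member of $|D_i|$ is an integral curve. Its square is $0$, so $D_i$ is nef. Suppose that $C_i \cdot R < 0$ for an irreducible curve $R$. Then $R^2 = -2$, and $C_i - R$ is effective and nonzero. Since $a(C_i) = 2$, this forces $a(R) = 1$, contradicting Lemma~\ref{lemma-lattice}\eqref{roots-1}. So $C_i$ is nef as well. Both classes are primitive, because $a(D_i) = 1$ and $C_i \cdot R = 1$ for some root $R$. A primitive nef class of square $0$ on a K3 surface is the fiber class of a genus one fibration \cite[Chapter 2, Proposition 3.10]{huybrechts}.

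\eqref{K3-ample} From~\eqref{CD} we get
\begin{equation*}
11 h_i = \sigma + 3C_i + D_i, \qquad 3p_i = \sigma + h_i + D_i .
\end{equation*}
Hence $h_i$ and $p_i$ are ample. The first identity also shows $h_i \cdot \gamma \geq 3$, with equality only if $a(\gamma) = 1$ and $C_i \cdot \gamma = D_i \cdot \gamma = 0$. In that case $\gamma^2 < 0$ by the Hodge index theorem, since $(C_i + D_i)^2 > 0$. Then $\gamma$ is a root, and again we contradict Lemma~\ref{lemma-lattice}\eqref{roots-1}.

\eqref{K3-quadric} By Saint-Donat~\cite{saint-donat}, an ample class of square $6$ for which there is no elliptic curve of degree at most $2$ embeds $S$ in $\bP^4$ as the complete intersection of a quadric and a cubic. This applies to $h_i$ by~\eqref{K3-ample}. If the quadric were singular, it would contain a plane. This plane would meet the cubic in a curve on $S$ of degree $3$, which is impossible by~\eqref{K3-ample}.
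\end{proof}

From now on we fix such a surface $S$, and smooth members $C_i, D_i \subset S$ of the six pencils. By generic smoothness we may assume that $C_i$ meets $D_i$ transversally for each $i$, and that $D_0$ meets $D_j$ transversally for each $j$.

\section{Construction of the threefolds}
\label{section-smoothing}

We first produce ample classes on the $Y_i$ which agree along $S$. This makes $Z_j$ projective, and the theorem of Kawamata and Namikawa then provides $X_j$.

\subsection{The blown-up quadrics}
Write
\begin{equation*}
Y_i \longrightarrow \oY_i \longrightarrow Q_i
\end{equation*}
for the two blowups, and let $E_i \subset \oY_i$ and $F_i \subset Y_i$ be the exceptional divisors over $C_i$ and $D_i$. We also write $h_i$ for the hyperplane class of $Q_i$. The strict transforms of $S$ map isomorphically to $S$. We denote the one in $\oY_i$ by $\oS$, and the one in $Y_i$ again by $S$. Both are anticanonical:
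\begin{equation*}
\oS = 3h_i - E_i, \qquad S = 3h_i - E_i - F_i .
\end{equation*}
Since $E_i|_S = C_i$ and $F_i|_S = D_i$, the normal bundle of $S$ in $Y_i$ has class
\begin{equation}
\label{normal}
\nu_i = 3h_i - C_i - D_i = \sigma - 2p_i .
\end{equation}
Define
\begin{equation*}
A_i = h_i + \oS \in \Pic(\oY_i), \qquad L_i = 2A_i + S \in \Pic(Y_i) .
\end{equation*}
Then
\begin{equation}
\label{restrictions}
A_i|_S = p_i, \qquad (A_i + S)|_S = \sigma - p_i, \qquad L_i|_S = \sigma .
\end{equation}

\begin{lemma}
\label{lemma-ample}
The class $A_i$ is ample on $\oY_i$, and $L_i$ is ample on $Y_i$.
\end{lemma}

\begin{proof}
Let $\pi \colon V' \to V$ be either of the two blowups, and let $S' \subset V'$ be the strict transform of the K3 surface. Suppose $B$ is an ample class on $V$ such that $(B + S')|_{S'}$ is ample. We claim $B + S'$ is ample. Let $\epsilon > 0$ be small. The class $B + \epsilon S'$ is ample, because $S'$ is $\pi$-ample. The class $B + (1 + \epsilon)S'$ is nef, because it is ample on $S'$ and nonnegative on every curve not contained in $S'$. As $B + S'$ lies strictly between these two classes, the claim follows. By~\eqref{restrictions} and Proposition~\ref{proposition-K3}, we may apply it first with $B = h_i$ and then with $B = 2A_i$.
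\end{proof}

\subsection{The smoothings}
We use the following case of the smoothing theorem; see \cite[\S7]{lee} for this formulation.

\begin{theorem}[{\cite[Theorem 4.2]{kawamata-namikawa}}]
\label{theorem-KN}
Let $Z = Y \cup_S Y'$ be a projective normal crossing variety, where $Y$ and $Y'$ are smooth threefolds with $h^{0,1} = 0$ and $S$ is a K3 surface which is anticanonical in both. Assume $\rN_{S/Y} \otimes \rN_{S/Y'} \cong \cO_S$. Then there is a complex manifold $\cX$ and a proper flat map $\cX \to \Delta$ whose fiber over $0$ is $Z$, and whose other fibers $\cX_t$ are smooth, have trivial canonical bundle, and satisfy $\rH^1(\cO_{\cX_t}) = \rH^2(\cO_{\cX_t}) = 0$.
\end{theorem}

Since $S$ is connected, a line bundle on $Z_j$ is determined by a pair of classes in $\Pic(Y_0) \times \Pic(Y_j)$ with the same restriction to $S$, and every such pair occurs. As $\sigma = p_0 + p_j$, the pairs $(A_0, A_j + S)$ and $(L_0, L_j)$ are of this kind by~\eqref{restrictions}.

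\begin{proposition}
\label{proposition-smoothing}
The variety $Z_j$ has a smoothing $\cX \to \Delta$ as in Theorem~\ref{theorem-KN}. After shrinking $\Delta$, there is a line bundle $\cH$ on $\cX$ with $\cH|_{Z_j} = (A_0, A_j + S)$. The line bundle
\begin{equation*}
\cL = \cH^{\otimes 2} \otimes \cO_{\cX}(Y_j)
\end{equation*}
restricts to $(L_0, L_j)$ on $Z_j$ and is ample over $\Delta$.
\end{proposition}

\begin{proof}
The line bundle $(L_0, L_j)$ is ample by Lemma~\ref{lemma-ample}, and $\nu_0 + \nu_j = 0$ by~\eqref{normal}. So Theorem~\ref{theorem-KN} applies.

The sequence $0 \to \cO_{Z_j} \to \cO_{Y_0} \oplus \cO_{Y_j} \to \cO_S \to 0$ gives $\rH^1(\cO_{Z_j}) = \rH^2(\cO_{Z_j}) = 0$. After shrinking $\Delta$, we may assume that $\rH^2(\cO_{\cX}) = 0$ and that $Z_j$ is a deformation retract of $\cX$. The exponential sequences then show that $\Pic(\cX) \to \Pic(Z_j)$ is surjective, which gives $\cH$. Finally, $\cO_{\cX}(Y_0 + Y_j)$ is trivial, so
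\begin{equation}
\label{OY}
\cO_{\cX}(Y_j)|_{Z_j} = (S, -S) .
\end{equation}
Thus $\cL|_{Z_j} = (L_0, L_j)$. This is ample, so $\cL$ is relatively ample near $0 \in \Delta$.
\end{proof}

We define $X_j$ to be a fiber $\cX_t$ with $t \neq 0$, and set $H = c_1(\cH|_{X_j})$. Since $\cL$ restricts to $2H$, the class $H$ is ample and $X_j$ is a Calabi--Yau threefold.

\section{The topology of $X_j$}
\label{section-topology}

In this section we compute the invariants which enter Wall's classification. The arguments follow the pattern of~\cite{lee, hashimoto-sano}, with additional attention to torsion.

\subsection{Homology and the fundamental group}

\begin{proposition}
\label{proposition-homology}
The threefold $X_j$ is simply connected, $\rH_2(X_j, \bZ) \cong \bZ$, and $e(X_j) = -40$.
\end{proposition}

\begin{proof}
All homology and cohomology groups in this proof have integer coefficients. Let $U_i \subset Y_i$ be the complement of an open tubular neighborhood of $S$. By Clemens's description of a semistable degeneration~\cite{clemens}, $X_j$ is homeomorphic to a union
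\begin{equation*}
U_0 \cup_{\Sigma} U_j ,
\end{equation*}
where the common boundary $\Sigma$ is the circle bundle over $S$ with Euler class $\nu = \nu_0 = p_j - p_0$, and the gluing is compatible with the projections to $S$.

The centers of the blowups are elliptic curves, so $e(Y_i) = e(Q_i) = 4$. Hence $e(U_i) = 4 - 24$ and $e(X_j) = -40$.

Since $Y_i$ is simply connected, $\pi_1(U_i)$ is normally generated by a small loop around $S$. A fiber of $F_i \to D_i$ is a sphere meeting $S$ transversally in one point, so this loop is contractible in $U_i$. Thus $U_i$ is simply connected, and so is $X_j$ by van Kampen's theorem.

The sublattice $\Lambda \subset \rH^2(S)$ is primitive, and hence so is the vector $\nu$. The Gysin sequence shows that $\rH_1(\Sigma) = 0$, and that the image of $\rH_2(\Sigma) \to \rH_2(S)$ is $\Hom(\rH^2(S)/\bZ\nu, \bZ)$. By Mayer--Vietoris, $\rH_2(X_j)$ is the cokernel of
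\begin{equation}
\label{MV}
\rH_2(\Sigma) \to \rH_2(U_0) \oplus \rH_2(U_j) .
\end{equation}

Let $i \in \{0, j\}$. Restriction identifies $\rH^2(Y_i)$ with the sublattice
\begin{equation*}
P_i = \langle h_i, C_i, D_i \rangle = \langle h_i, p_0, p_j \rangle \subset \Lambda,
\end{equation*}
and takes the class of $S$ to $\pm \nu$. We have $\rH_3(Y_i, U_i) \cong \rH_1(S) = 0$, so the sequence of the pair identifies $\rH_2(U_i)$ with the classes in $\rH_2(Y_i)$ having zero intersection with $S$. As $\rH_2(Y_i)$ is torsion free, this gives
\begin{equation*}
\rH_2(U_i) = \Hom(P_i/\bZ\nu, \bZ) .
\end{equation*}
By primitivity of $\Lambda$, the restriction $\Hom(\rH^2(S)/\bZ\nu, \bZ) \to \Hom(\Lambda/\bZ\nu, \bZ)$ is surjective. Therefore~\eqref{MV} has the same image as
\begin{equation*}
\Hom(\Lambda/\bZ\nu, \bZ) \to \Hom(P_0/\bZ\nu, \bZ) \oplus \Hom(P_j/\bZ\nu, \bZ) .
\end{equation*}
The three quotient lattices have bases $(h_0, p_0, h_j)$, $(h_0, p_0)$, and $(p_0, h_j)$. In the dual bases the map is $(x,y,z) \mapsto ((x,y),(y,z))$, and its cokernel is $\bZ$.
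\end{proof}

\subsection{Characteristic numbers}

\begin{proposition}
\label{proposition-numbers}
We have $H^3 = 210$ and $c_2(X_j) \cdot H = 132$.
\end{proposition}

\begin{proof}
Since $A_i - h_i = \oS$, factoring a difference of cubes and using~\eqref{restrictions} gives
\begin{equation*}
A_i^3 = 2 + (p_i^2 + p_i \cdot h_i + h_i^2) = 2 + 32 + 16 + 6 = 56 .
\end{equation*}
In the same way,
\begin{equation*}
(A_j + S)^3 = A_j^3 + (p_0^2 + p_0 \cdot p_j + p_j^2) = 56 + 32 + 34 + 32 = 154 .
\end{equation*}
By flatness, $H^3 = A_0^3 + (A_j + S)^3 = 210$.

Restricting $A_i$ to $\oS$, we find
\begin{equation*}
\chi(Y_i, A_i) = \chi(\oY_i, A_i) = \chi(Q_i, h_i) + \chi(S, p_i) = 5 + 18 = 23 .
\end{equation*}
The exact sequence $0 \to \cO_{Y_j}(A_j) \to \cH|_{Z_j} \to \cO_{Y_0}(A_0) \to 0$ then gives $\chi(X_j, H) = 46$. By Riemann--Roch this equals $H^3/6 + (c_2(X_j) \cdot H)/12$, so $c_2(X_j) \cdot H = 132$.
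\end{proof}

\section{Lines on $X_j$}
\label{section-lines}

Fix $j$ and a smoothing $\cX \to \Delta$ as in Proposition~\ref{proposition-smoothing}. Let $\cM \to \Delta$ be the relative moduli space of unmarked genus $0$ stable maps to the fibers which have degree $1$ on $\cH$ and degree $0$ on $\cO_{\cX}(Y_j)$. Such maps have degree $2$ on the relatively ample line bundle $\cL$, so $\cM$ is proper over $\Delta$. For $t \neq 0$ the condition on $\cO_{\cX}(Y_j)$ is vacuous, and $\cM_t$ is the space of all genus $0$ stable maps to $\cX_t$ of $H$-degree $1$. This section is devoted to the following result.

\begin{proposition}
\label{proposition-flat}
After shrinking $\Delta$, every point of $\cM$ is a closed embedding, and $\cM \to \Delta$ is finite and flat of degree $76 + D_0 \cdot D_j$.
\end{proposition}

We list the points of the central fiber $\cM_0$ in \S\ref{subsection-points}, compute its length in \S\ref{subsection-length}, and prove flatness in \S\ref{subsection-flat}.

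\subsection{Curves of low degree on the central fiber}
\label{subsection-points}
By Proposition~\ref{proposition-K3}\eqref{K3-ample}, no line of $Q_i$ lies on $S$. Thus every line in $Q_i$ meets $S$ in a scheme of length $3$, and meets $C_i$ in a scheme of length at most $3$. We call it a \emph{trisecant} if the latter length is $3$.

\begin{lemma}
\label{lemma-curves}
The irreducible curves $\gamma \subset Y_i$ with $L_i \cdot \gamma \leq 2$ are the following:
\begin{enumerate}
\item \label{curve-1} The strict transforms of the fibers of $E_i \to C_i$ over the points of $C_i \cap D_i$.
\item \label{curve-2} The strict transforms of the trisecants.
\item \label{curve-3} The fibers of $F_i \to D_i$.
\end{enumerate}
In cases~\eqref{curve-1} and~\eqref{curve-2}, $\gamma$ is disjoint from $S$ and $L_i \cdot \gamma = 2$. In case~\eqref{curve-3}, $S \cdot \gamma = L_i \cdot \gamma = 1$.
\end{lemma}

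\begin{proof}
The curves listed have the stated intersection numbers. Conversely, suppose $L_i \cdot \gamma \leq 2$. A curve on $S$ has $\sigma$-degree at least $33$, so $\gamma \not\subset S$ by~\eqref{restrictions}. Hence both terms in
\begin{equation*}
L_i \cdot \gamma = 2 A_i \cdot \gamma + S \cdot \gamma
\end{equation*}
are nonnegative. If $A_i \cdot \gamma = 0$, then $\gamma$ is contracted in $\oY_i$ by Lemma~\ref{lemma-ample}, and we are in case~\eqref{curve-3}.

Otherwise $A_i \cdot \gamma = 1$ and $S \cdot \gamma = 0$. Then $\gamma$ maps birationally onto a curve $\og \subset \oY_i$. If $\og$ were contained in $\oS$, it would equal $D_i$ because $\gamma \not\subset S$. This is impossible, as $p_i \cdot D_i = 14$. Hence both terms in
\begin{equation*}
1 = A_i \cdot \og = h_i \cdot \og + \oS \cdot \og
\end{equation*}
are nonnegative. If $h_i \cdot \og = 0$, then $\og$ is the fiber of $E_i$ over a point $x \in C_i$. It meets $\oS$ transversally at $x$ and nowhere else, so $S \cdot \gamma = 0$ forces $x \in D_i$. This is case~\eqref{curve-1}. If $h_i \cdot \og = 1$, then $\og$ is the strict transform of a line, and $\oS \cdot \og = 0$ gives $E_i \cdot \og = 3$. This is case~\eqref{curve-2}.
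\end{proof}

We say that a curve in $Z_j$ is of \emph{type I} or \emph{type II} if it lies on $Y_0$ or $Y_j$ and is as in case~\eqref{curve-1} or~\eqref{curve-2} of Lemma~\ref{lemma-curves}, respectively. We say it is of \emph{type III} if it is the union of the fibers of $F_0$ and $F_j$ over a point of $D_0 \cap D_j$.

\begin{lemma}
\label{lemma-points}
The points of $\cM_0$ are exactly the inclusions of the curves of types I, II, and III.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma-curves} and~\eqref{OY}, these curves have degree $2$ on $\cL$ and degree $0$ on $\cO_{\cX}(Y_j)$. So they define points of $\cM_0$.

Conversely, the image cycle of a point of $\cM_0$ has degree $2$ on $\cL$. By Lemma~\ref{lemma-curves} it is either a single curve of type I or II, or a sum of two fibers of the divisors $F_0$ and $F_j$. By~\eqref{OY}, the line bundle $\cO_{\cX}(Y_j)$ has degree $1$ on a fiber of $F_0$ and degree $-1$ on a fiber of $F_j$. So in the second case there is one fiber of each kind. The image is connected, so it is of type III.

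In all cases the domain has at most two noncontracted components, each mapping isomorphically onto its image. By stability, a contracted component would be a vertex of valence at least $3$ in the dual tree, and every leaf is noncontracted. A tree with such a vertex has at least three leaves. Hence no component is contracted, and the map is an embedding.
\end{proof}

Deformations of an embedding are embeddings. Therefore, near $\cM_0$, the space $\cM$ is an open subspace of the relative Hilbert scheme of $\cX \to \Delta$.

\subsection{The length of the central fiber}
\label{subsection-length}

\begin{lemma}
\label{lemma-normal}
Let $\Gamma \subset Z_j$ be a curve of type I, II, or III. Then $\Gamma$ is regularly embedded in $Z_j$, and its normal bundle $\rN$ satisfies $\chi(\rN) = 0$. If $\Gamma$ is of type I or III, then $\rH^0(\rN) = 0$, so $\Gamma$ is a reduced isolated point of $\cM_0$.
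\end{lemma}

\begin{proof}
A curve of type I or II is a smooth rational curve in some $Y_i \setminus S$. This open set has trivial canonical bundle, so $\deg \rN = -2$ and $\chi(\rN) = 0$.

Suppose $\Gamma$ is the strict transform of the fiber $f \subset E_i$ over $x \in C_i \cap D_i$. We have $\rN_{f/\oY_i} \cong \cO \oplus \cO(-1)$, where the trivial subbundle is $\rN_{f/E_i}$. Blowing up $D_i$ replaces this bundle by its subsheaf of sections whose value at $x$ lies in the image of $\rT_x D_i$. The curve $D_i$ is transverse to $C_i = E_i \cap \oS$ in $\oS$, and hence transverse to $E_i$. So no nonzero global section satisfies this condition.

Finally, let $\Gamma = f_0 \cup f_j$ be of type III, lying over $x \in D_0 \cap D_j$. Both $f_0$ and $f_j$ are transverse to $S$. Near $x$ we can therefore write $Z_j = \{ z_1 z_2 = 0 \} \subset \bC^4$ in such a way that $\Gamma$ is cut out by $z_3 = z_4 = 0$. Thus $\Gamma$ is regularly embedded, and the fiber of $\rN$ at $x$ is $\rT_x S$. For $i \in \{0, j\}$ we have
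\begin{equation*}
\rN|_{f_i} = \rN_{f_i/Y_i} \cong \cO \oplus \cO(-1),
\end{equation*}
so $\chi(\rN) = 0$. Evaluation at $x$ identifies $\rH^0(\rN|_{f_i})$ with $\rT_x D_i \subset \rT_x S$. Hence $\rH^0(\rN) = \rT_x D_0 \cap \rT_x D_j = 0$.
\end{proof}

For the curves of type II we use a classical formula. Let $C \subset \bP^4$ be a smooth curve of degree $d$ and genus $g$. Let $T(C)$ be the determinantal subscheme of the symmetric power $C^{(3)}$ consisting of those $\xi$ for which the evaluation map
\begin{equation}
\label{evaluation}
\rH^0(\bP^4, \cO(1)) \to \rH^0(\xi, \cO_{\xi}(1))
\end{equation}
has rank at most $2$. Its expected dimension is $0$. Berzolari's formula states that if $T(C)$ is finite, then its length is
\begin{equation}
\label{berzolari}
\binom{d-2}{3} - g(d-4) .
\end{equation}
This is a case of the secant plane formula \cite[Chapter VIII, \S4]{ACGH}; the class computed there is the length by \cite[Theorem 14.4]{fulton}.

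\begin{lemma}
\label{lemma-trisecants}
For $i \in \{0, j\}$, the open subscheme of $\cM_0$ parameterizing curves of type II on $Y_i$ is finite of length $16$.
\end{lemma}

\begin{proof}
These curves avoid $F_i$, so we may regard them as curves on $\oY_i$. We first identify the subscheme in question with $T(C_i)$.

A flat family of curves of type II over a scheme $B$ maps isomorphically to a family of lines $\ell \subset Q_i \times B$. It meets $E_i \times B$ in a relative Cartier divisor of degree $3$, namely $\ell \cap (C_i \times B)$. This divisor is a $B$-point of $T(C_i)$.

Conversely, let $\xi \subset C_i \times B$ be a $B$-point of $T(C_i)$. The map~\eqref{evaluation} has rank at least $2$ at every point, and its $3 \times 3$ minors vanish on $B$. Its image is therefore a subbundle of rank $2$, which defines a family of lines $\ell \subset \bP^4 \times B$ containing $\xi$ as a relative Cartier divisor. The equation of $Q_i$ restricts to a section of $\cO_{\ell}(2)(-\xi)$. This bundle has negative degree on the fibers, so $\ell \subset Q_i \times B$. The inclusion $\xi \subset \ell \cap (C_i \times B)$ is an equality on fibers, since no line in $Q_i$ meets $C_i$ in length greater than $3$. As $\xi$ is flat over $B$, it is an equality by Nakayama's lemma. Thus the ideal of $C_i$ becomes invertible on $\ell$, and $\ell$ lifts uniquely to a family of curves of type II on $\oY_i$. The two constructions are inverse to each other.

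If the projective scheme $T(C_i)$ contained a curve, the corresponding family would sweep out a surface in $\oY_i$ disjoint from $\oS$. Its class would be a nonzero element of the kernel of $\Pic(\oY_i) \to \Pic(\oS)$. But this map is injective, because $h_i$ and $C_i$ are linearly independent. So $T(C_i)$ is finite. By~\eqref{numbers} the curve $C_i$ has $d = 8$ and $g = 1$, and~\eqref{berzolari} gives $20 - 4 = 16$.
\end{proof}

\subsection{Proof of Proposition~\ref{proposition-flat}}
\label{subsection-flat}
Each of $Y_0$ and $Y_j$ contains $C_i \cdot D_i = 22$ curves of type I, and there are $D_0 \cdot D_j$ curves of type III. By Lemmas~\ref{lemma-points}, \ref{lemma-normal}, and~\ref{lemma-trisecants}, the scheme $\cM_0$ is finite of length
\begin{equation*}
2(22 + 16) + D_0 \cdot D_j = 76 + D_0 \cdot D_j .
\end{equation*}
Since $\cM \to \Delta$ is proper, after shrinking $\Delta$ it is finite and all of its points are embeddings.

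It remains to prove flatness at each point $[\Gamma] \in \cM_0$. The family $\cX \to \Delta$ is flat and $\Gamma$ is regularly embedded in its central fiber. So by the deformation theory of the Hilbert scheme \cite[\S I.2]{kollar}, the germ of $\cM$ at $[\Gamma]$ is cut out in $\bC^{h^0(\rN)} \times \Delta$ by $h^1(\rN)$ equations. We have $h^0(\rN) = h^1(\rN)$ by Lemma~\ref{lemma-normal}, and the fiber over $0$ has dimension $0$. Hence these equations, followed by the coordinate $t$ on $\Delta$, form a regular sequence. Thus $t$ is not a zero divisor on the germ, which is therefore flat over $\Delta$. \qed

\begin{remark}
The count can be compared with a classical case, which we do not use. Take two copies of $\bP^3$ containing a K3 surface with quartic polarizations $h, h'$ such that $h \cdot h' = 6$, and blow them up along curves of classes $5h - h'$ and $5h' - h$. These curves have degree $14$ and genus $23$, so Cayley's formula gives $198$ quadrisecants for each, and they meet in $116$ points. The analogous computation yields $(H^3, c_2 \cdot H, e) = (16, 64, -128)$ and $2 \cdot 198 + 116 = 512$ lines. These are the numbers for an intersection of four quadrics in $\bP^7$.
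\end{remark}

\section{Proofs of Theorems~\ref{theorem-diffeomorphic} and~\ref{theorem-lines}}
\label{section-proofs}

\subsection{Proof of Theorem~\ref{theorem-diffeomorphic}}
By Proposition~\ref{proposition-homology}, $X_j$ is simply connected with $\rH_2(X_j, \bZ) \cong \bZ$. Poincar\'e duality and universal coefficients then show that all of its homology is torsion free. Moreover, $\Pic(X_j) = \rH^2(X_j, \bZ) \cong \bZ$. The ample class $H$ is a generator, because $H^3 = 210$ is squarefree. The stated numbers are given by Propositions~\ref{proposition-homology} and~\ref{proposition-numbers}. It follows that $b_3(X_j) = 44$ and $h^{1,2}(X_j) = 21$.

By Wall \cite[Theorem 5]{wall}, a closed, oriented, simply connected spin $6$-manifold with torsion free homology is determined up to orientation preserving diffeomorphism by $b_3$, the group $\rH^2$ with its cubic form, and the linear form on $\rH^2$ given by the first Pontryagin class. Since $c_1(X_j) = 0$, the manifold $X_j$ is spin and its first Pontryagin class is $-2c_2(X_j)$. These data therefore agree for $X_1$ and $X_2$. The resulting diffeomorphism preserves $H$, which is the unique generator with positive cube. \qed

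\subsection{Proof of Theorem~\ref{theorem-lines}}
Consider a smooth proper family with K\"ahler fibers over a connected base, one of whose fibers is diffeomorphic to $X_j$. Every fiber has $b_2 = 1$ and hence $h^{0,2} = 0$. So, locally on the base, the generator of $\rH^2$ with positive cube is the class of a relatively ample line bundle. By deformation invariance of Gromov--Witten invariants~\cite{behrend-fantechi, behrend}, the number $N_1$ is constant in the family. Thus it is an invariant of deformation equivalence.

In particular, we may compute $N_1(X_j)$ on a fiber $\cX_t$ with $t \neq 0$ small. By Proposition~\ref{proposition-flat}, the moduli space $\cM_t$ is a finite scheme. Its virtual dimension is also $0$, so its virtual class is its fundamental class. Using~\eqref{D0Dj}, we conclude
\begin{equation*}
N_1(X_j) = 76 + D_0 \cdot D_j = 89 + j .
\end{equation*}
This is $90$ for $j = 1$ and $91$ for $j = 2$. \qed

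\subsection{Proof of Corollary~\ref{corollary-symplectic}}
Use Theorem~\ref{theorem-diffeomorphic} to identify $X_1$ and $X_2$ with a single oriented manifold $M$. Let $\omega_j$ be the Ricci-flat K\"ahler form on $X_j$ in the class $H$, which exists by Yau's theorem~\cite{yau}. The first two assertions are then immediate. Suppose $g^*\omega_2$ is joined to $\omega_1$ by a path of symplectic forms. Since $b_2(M) = 1$, the cohomology class remains a positive multiple of $H$ along the path, so $g^*H = H$. The symplectic Gromov--Witten invariants of $\omega_1$ and $\omega_2$ in degree $1$ therefore agree. These invariants coincide with the algebraic ones~\cite{li-tian}, which contradicts Theorem~\ref{theorem-lines}. \qed

\appendix
\section{Lattice computations}
\label{appendix}

Here we prove Lemma~\ref{lemma-lattice}. Evenness is visible from~\eqref{gram}. Equip $\bQ^4$ with the bilinear form
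\begin{equation*}
(a,b,c,d) \cdot (a',b',c',d') = \tfrac{1}{8} \, (66aa' - 2bb' - 15cc' - dd') .
\end{equation*}
The vectors
\begin{equation*}
h_0 = (1,-1,-1,1), \quad p_0 = (2,-2,0,0), \quad p_1 = (2,2,0,0), \quad h_1 = (1,1,0,4)
\end{equation*}
have Gram matrix~\eqref{gram}, so $\Lambda$ has signature $(1,3)$. They span a subgroup of index $32$ in $\bZ^4$, and they satisfy
\begin{equation}
\label{congruences}
b \equiv a + 2c \pmod 4, \qquad d \equiv 4a + 3c \pmod 8 .
\end{equation}
These congruences also define a subgroup of index $32$, which is therefore equal to $\Lambda$. Since $\sigma = (4,0,0,0)$, the function $a(v)$ of \S\ref{section-K3} is the first coordinate. A vector of $\Lambda$ is a root if and only if
\begin{equation}
\label{root}
2b^2 + 15c^2 + d^2 = 66a^2 + 16 .
\end{equation}
The substitution $(c,d) \mapsto (-c,-d)$ preserves~\eqref{congruences} and~\eqref{root}, so it suffices to find the roots with $c \geq 0$.

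\medskip \noindent
\textit{The case $a = 0$}. The right side of~\eqref{root} is $16$, so $c \leq 1$. If $c = 0$, then $4 \mid b$ and $8 \mid d$, so the left side is divisible by $32$. If $c = 1$, then $|b| \geq 2$ and $|d| \geq 3$, so the left side is at least $32$. Hence there are no roots.

\medskip \noindent
\textit{The case $a = 1$}. The right side of~\eqref{root} is $82$, so $c \leq 2$.
\begin{itemize}
\item If $c = 0$, then $2b^2 + d^2 = 82$ and $d \equiv 4 \pmod 8$. Thus $d = \pm 4$ and $b^2 = 33$, which is impossible.
\item If $c = 1$, then $2b^2 + d^2 = 67$, $b \equiv 3 \pmod 4$, and $d \equiv 7 \pmod 8$. The value $d = -1$ gives $b^2 = 33$, and the value $d = 7$ gives $b = 3$.
\item If $c = 2$, then $2b^2 + d^2 = 22$, $b \equiv 1 \pmod 4$, and $d \equiv 2 \pmod 8$. Thus $d = 2$ and $b = -3$.
\end{itemize}
So there are exactly four roots with $a = 1$. Their products with the classes $C_i$ are as follows.
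\begin{equation*}
\begin{array}{l|cccc}
 & (1,3,1,7) & (1,3,-1,-7) & (1,-3,2,2) & (1,-3,-2,-2) \\ \hline
C_0 = (2,-2,-4,4) & 22 & 14 & 29 & 1 \\
C_1 = (2,2,0,16) & 1 & 29 & 14 & 22 \\
C_2 = (2,2,0,-16) & 29 & 1 & 22 & 14
\end{array}
\end{equation*}
This proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{ACGH}
E.~Arbarello, M.~Cornalba, P.~A. Griffiths, and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem{behrend}
K.~Behrend, \emph{Gromov--Witten invariants in algebraic geometry}, Invent. Math. \textbf{127} (1997), 601--617.

\bibitem{behrend-fantechi}
K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone}, Invent. Math. \textbf{128} (1997), 45--88.

\bibitem{bertin}
M.-A. Bertin, \emph{Examples of Calabi--Yau $3$-folds of $\bP^7$ with $\rho = 1$}, Canad. J. Math. \textbf{61} (2009); arXiv:math/0701511.

\bibitem{clemens}
C.~H. Clemens, \emph{Degeneration of K\"ahler manifolds}, Duke Math. J. \textbf{44} (1977), 215--290.

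\bibitem{CHNP}
A.~Corti, M.~Haskins, J.~Nordstr\"om, and T.~Pacini, \emph{$G_2$-manifolds and associative submanifolds via semi-Fano $3$-folds}, Duke Math. J. \textbf{164} (2015), 1971--2092.

\bibitem{enckevort-straten}
C.~van Enckevort and D.~van Straten, \emph{Monodromy calculations of fourth order equations of Calabi--Yau type}, Mirror symmetry V, Amer. Math. Soc., 2006.

\bibitem{fulton}
W.~Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

\bibitem{gross}
M.~Gross, \emph{The deformation space of Calabi--Yau $n$-folds with canonical singularities can be obstructed}, Mirror symmetry II, Amer. Math. Soc., 1997.

\bibitem{hashimoto-sano}
K.~Hashimoto and T.~Sano, \emph{Examples of non-K\"ahler Calabi--Yau $3$-folds with arbitrarily large $b_2$}, Geom. Topol. \textbf{27} (2023); arXiv:1902.01027.

\bibitem{huybrechts}
D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

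\bibitem{kapustka-table}
G.~Kapustka, \emph{Projections of del Pezzo surfaces and Calabi--Yau threefolds}, Adv. Geom. \textbf{15} (2015); arXiv:1010.3895.

\bibitem{kapustka-P6}
G.~Kapustka and M.~Kapustka, \emph{Calabi--Yau threefolds in $\bP^6$}, Ann. Mat. Pura Appl. \textbf{195} (2016), 529--556.

\bibitem{kawamata-namikawa}
Y.~Kawamata and Y.~Namikawa, \emph{Logarithmic deformations of normal crossing varieties and smoothing of degenerate Calabi--Yau varieties}, Invent. Math. \textbf{118} (1994), 395--409.

\bibitem{kollar}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{lee}
N.-H. Lee, \emph{Calabi--Yau construction by smoothing normal crossing varieties}, Internat. J. Math. \textbf{21} (2010); arXiv:math/0604596.

\bibitem{lee-updates}
N.-H. Lee, \emph{Updates on Calabi--Yau manifolds from pairs of non-compact Calabi--Yau manifolds}, arXiv:2608.07694.

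\bibitem{li-tian}
J.~Li and G.~Tian, \emph{Comparison of algebraic and symplectic Gromov--Witten invariants}, Asian J. Math. \textbf{3} (1999), 689--728.

\bibitem{morrison}
D.~R. Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. \textbf{75} (1984), 105--121.

\bibitem{ruan}
Y.~Ruan, \emph{Topological sigma model and Donaldson-type invariants in Gromov theory}, Duke Math. J. \textbf{83} (1996), 461--500.

\bibitem{saint-donat}
B.~Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. \textbf{96} (1974), 602--639.

\bibitem{tyurin}
A.~N. Tyurin, \emph{Fano versus Calabi--Yau}, The Fano Conference, Univ. Torino, 2004, 701--734.

\bibitem{wall}
C.~T.~C. Wall, \emph{Classification problems in differential topology V: On certain $6$-manifolds}, Invent. Math. \textbf{1} (1966), 355--374.

\bibitem{wilson}
P.~M.~H. Wilson, \emph{Boundedness questions for Calabi--Yau threefolds}, J. Algebraic Geom. \textbf{30} (2021), 631--684.

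\bibitem{yau}
S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\end{thebibliography}

\end{document}
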